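\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rsl}{\mathcal{R}(X,\sigma)}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Span}{\operatorname{Span}}

\title{\bf The Resolvent Algebra:\\
A Short Proof that Regular Representations are Faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The resolvent algebra of a symplectic space is not simple, yet by a theorem of
Buchholz and Grundling all its regular representations are faithful. We give a
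short proof of this theorem, starting from the defining relations and valid for
every nondegenerate symplectic space. An arbitrary irreducible representation is
compared directly with a regular one. A single translation to infinity removes
the singular fields, and Fell's absorption argument takes care of the others.
The proof needs neither a classification of representations, nor the
Stone--von Neumann theorem, nor the simplicity of the Weyl algebra.
\end{abstract}

\section{Introduction}

The kinematics of a bosonic system is specified by a symplectic space
$(X,\sigma)$ and by selfadjoint fields $\phi(f)$, linear in $f\in X$, with
\[
[\phi(f),\phi(g)]=i\sigma(f,g)\,\un .
\]
To obtain a C*-algebra one passes to bounded functions of the fields. The
exponentials give the Weyl algebra. The resolvents $(i\lambda-\phi(f))^{-1}$
give the resolvent algebra $\rsl$, which Buchholz and Grundling \cite{BG} defined
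as the universal C*-algebra for six polynomial relations. These relations also
have singular representations, in which some resolvents vanish, and so $\rsl$ has
many ideals. The representations in which all fields exist are called regular.
The central structural result of \cite{BG}, Theorem~4.10 there, says that
\emph{every regular representation is faithful}. It is what allows one to
compute the abstract norm in a concrete representation.

The proof in \cite{BG} has several stages. For finite dimensional $X$, a
factorial representation is shown to split $X$ into three nondegenerate
subspaces. Pure singular states are then approximated by regular ones, using
squeezing transformations and translations adapted to this splitting. The result
is carried to arbitrary $X$ by tensor products and an inductive limit. Finally,
two regular representations are compared by means of the Stone--von Neumann
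theorem and the simplicity of the Weyl algebra. (The shorter argument in
\cite[Rem.~5.5(c)]{BG} rests on properties of the compact ideal which are
themselves derived there from faithfulness.) Later accounts such as
\cite{Bu,BG2,Kan1} quote the theorem from \cite{BG}. Georgescu and Iftimovici
\cite{GI} identify $\rsl$ with Kastler's field algebra \cite{Ka}, whose
realizations in different continuous Weyl systems are canonically isomorphic.
This independence concerns regular representations. To determine the universal
norm one must control the singular ones as well.

Our proof rests on one observation. If a polynomial in the resolvents is
evaluated on the shifted fields $\phi(f)+h(f)\un$, and its norm is maximized over
all linear functionals $h$, then the result does not depend on the
representation of the fields. This remains true when $\sigma$ is degenerate, so
it applies to the fields which survive in a singular representation. In a
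regular representation of $\rsl$, on the other hand, the shifts are unitarily
implemented. There the maximization has no effect, and a large shift deletes the
unwanted resolvents.

The tools themselves are not new. The independence is an instance of Fell's
absorption principle \cite{Fe}, and related transference arguments for Weyl
systems can be found in \cite{NP,AHKP}. Translations to infinity occur in
\cite{BG} and \cite{GI}, and in the form used here in \cite[Thm.~2.7]{Kan2}. Our
contribution is to combine the two into a direct norm estimate. We also shorten
the derivation of the Weyl relations from the resolvent relations.

Sect.~\ref{Basics} recalls the definitions. Sect.~\ref{Reps} states the theorem
and the three facts used in its proof, and Sect.~\ref{Further} recovers the
companion result \cite[Thm.~4.9]{BG}. After a brief discussion, the proofs are
given in Sect.~\ref{Proofs}, with some linear algebra left to an appendix. No
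result of the papers mentioned above is assumed. We use only the spectral
theorem, Stone's theorem, Plancherel's theorem, and the fact that in a
C*-algebra $\|A\|$ is the supremum of $\|\pi(A)\|$ over the irreducible
representations $\pi$ \cite[2.7.3]{Di}.

\section{Resolvent algebra and fields}
\label{Basics}

Throughout, $X$ is a real vector space of arbitrary dimension and $\sigma$ is a
nondegenerate antisymmetric bilinear form on it. The restriction of $\sigma$ to a
subspace may be degenerate. Representations are unital and act on nonzero
Hilbert spaces.

\begin{defi}
The resolvent algebra $\rsl$ is the universal unital C*-algebra generated by
elements $R(\lambda,f)$, $\lambda\in\R\setminus\{0\}$, $f\in X$, subject to
\begin{align}
R(\lambda,0)&=-\tfrac{i}{\lambda}\,\un, \label{zero}\\
R(\lambda,f)^*&=R(-\lambda,f), \label{star}\\
\nu R(\nu\lambda,\nu f)&=R(\lambda,f), \label{hom}\\
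R(\lambda,f)-R(\mu,f)&=i(\mu-\lambda)R(\lambda,f)R(\mu,f), \label{res}\\
[R(\lambda,f),R(\mu,g)]&=i\sigma(f,g)R(\lambda,f)R(\mu,g)^2R(\lambda,f),
\label{ccr}\\
R(\lambda,f)R(\mu,g)&=R(\lambda+\mu,f+g)\big[R(\lambda,f)+R(\mu,g)
 +i\sigma(f,g)R(\lambda,f)^2R(\mu,g)\big], \label{sum}
\end{align}
for nonzero real $\lambda,\mu,\nu$, with $\lambda+\mu\neq0$ in (\ref{sum}).
\end{defi}

The universal norm is finite, since (\ref{star}) and (\ref{res}) force
$\|R(\lambda,f)\|\le|\lambda|^{-1}$. By (\ref{hom}) we have
$R(\lambda,f)=\lambda^{-1}R(1,f/\lambda)$, so the polynomials in the elements
$R(1,f)$ are dense in $\rsl$.

Let $\pi$ be a representation. By (\ref{res}), the operators
$\pi(R(\lambda,f))$ with fixed $f$ commute and are multiples of one another by
bounded operators, on either side. So their kernel and range do not depend on
$\lambda$. Put
\[
X_\pi:=\{f\in X \mid \Ker\pi(R(1,f))=\{0\}\}.
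\]
For $f\in X_\pi$ the common range is dense by (\ref{star}), and on it we define
\[
\phi_\pi(f):=i\lambda\un-\pi(R(\lambda,f))^{-1}.
\]
This operator is independent of $\lambda$ by (\ref{res}), and hence selfadjoint
by (\ref{star}). Relations (\ref{zero}) and (\ref{hom}) show that $X_\pi$
contains $\R f$, and that $W_\pi(f):=e^{i\phi_\pi(f)}$ satisfies
$W_\pi(tf)=e^{it\phi_\pi(f)}$ for all $t\in\R$.

\begin{defi}
A representation $\pi$ is \emph{regular} if $X_\pi=X$. A state is regular if its
GNS representation is.
\end{defi}

\section{Representations and regularity}
\label{Reps}

The first two facts are contained in \cite[Thms.~4.1, 4.2, Prop.~4.7]{BG}. We
prove them again, so that the whole argument is in one place.

\begin{lem}
\label{Irr}
If $\pi$ is irreducible, then $X_\pi$ is a linear subspace of $X$, and
$\pi(R(1,f))=0$ for all $f\notin X_\pi$.
\end{lem}

A \emph{Weyl system} over a subspace $Y\subset X$ is a family of unitaries
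$W(f)$, $f\in Y$, on a nonzero Hilbert space, such that
\begin{equation}
\label{weyl}
W(f)W(g)=e^{-i\sigma(f,g)/2}\,W(f+g)
\end{equation}
and each group $t\mapsto W(tf)$ is strongly continuous. Its \emph{fields} are the
selfadjoint operators $\phi(f)$ with $W(tf)=e^{it\phi(f)}$.

\begin{pro}
\label{Weyl}
Let $\pi$ be a representation and $Y$ a linear subspace contained in $X_\pi$.
Then
\begin{itemize}
\item[(i)] $W_\pi(g)^*\phi_\pi(f)W_\pi(g)=\phi_\pi(f)+\sigma(g,f)\un$ for all
$f,g\in Y$;
\item[(ii)] $W_\pi$ is a Weyl system over $Y$.
\end{itemize}
\end{pro}

Let $F\subset X$ be finite, and let $p$ be a complex polynomial in noncommuting
variables $x_f$, $f\in F$. Given selfadjoint operators $\phi(f)$, $f\in F$, on a
Hilbert space, we write
\[
p[\phi]:=\text{the value of $p$ at } x_f=(i-\phi(f))^{-1}.
\]
If $h$ is a real linear functional, $\phi+h$ denotes the family
$\phi(f)+h(f)\un$. The next statement is the key step.

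\begin{pro}
\label{Absorb}
Let $Y\subset X$ be a finite dimensional subspace, possibly degenerate, and let
$p$ be a polynomial in variables indexed by a finite subset of $Y$. Then the
number
\[
\sup_{h\in Y^*}\big\|p[\phi+h]\big\|
\]
is the same for the fields $\phi$ of all Weyl systems over $Y$.
\end{pro}

These facts give the main result.

\begin{teo}
\label{Main}
Let $(X,\sigma)$ be a nondegenerate symplectic space of arbitrary dimension.
Then each regular representation $\rho$ of $\rsl$ is faithful:
$\|\rho(A)\|=\|A\|$ for all $A\in\rsl$.
\end{teo}

\section{Subalgebras and the universal regular representation}
\label{Further}

In \cite{BG} the following statements precede Theorem~\ref{Main} and enter its
proof. Here they are not needed for it, and they can be obtained afterwards in a
few lines.

\begin{cor}
\label{Unique}
\begin{itemize}
\item[(i)] For each nondegenerate subspace $S\subset X$, the canonical
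homomorphism $\cR(S,\sigma)\to\rsl$ is isometric.
\item[(ii)] $\rsl$ is the inductive limit of the algebras $\cR(S,\sigma)$, where
$S$ runs through the finite dimensional nondegenerate subspaces of $X$.
\item[(iii)] If $\rsl$ has a regular representation, then the direct sum of the
GNS representations of its regular states is faithful.
\end{itemize}
\end{cor}

The hypothesis in (iii) is plainly necessary. In \cite{BG} it is supplied by a
Fock representation, and \cite{Bu,BG2} secure it by assuming that $X$ carries a
suitable complex structure. Theorem~\ref{Main} needs no such assumption.

\section{Discussion}

The hardest case in \cite{BG} is that of an irreducible representation $\pi$ for
which $\sigma$ is degenerate on $X_\pi$. Some fields then have sharp values, and
their conjugates are infinite. This is the source of the three-fold splitting of
$X$ and of the squeezing transformations. Proposition~\ref{Absorb} makes no
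distinction between degenerate and nondegenerate forms, so here the case needs no
separate treatment. Applied to two regular representations, the same proposition
does the work of the Stone--von Neumann theorem. The dimension of $X$ plays no
role, because we compare norms one polynomial at a time. The nondegeneracy of
$\sigma$ on $X$ enters the proof of Theorem~\ref{Main} only once, to implement
the shifts by unitaries.

In the proof of Proposition~\ref{Weyl}, the two algebraic computations
(\ref{comm}) and (\ref{add}) follow \cite{BG}, where Euler's formula for the
exponential is also used. The passage from these computations to the Weyl
relations is shorter here. It avoids complex spectral parameters, cores and the
Trotter product formula.

\section{Proofs}
\label{Proofs}

\subsection*{Proof of Lemma \ref{Irr}}

Let $a:=\pi(R(1,f))$ and $b:=\pi(R(1,g))$. By (\ref{ccr}) we have
$ab=\big(b+i\sigma(f,g)\,ab^2\big)a$, so $b$ maps $\Ker a$ into itself. As $g$ is
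arbitrary, $\Ker a$ is invariant under $\pi$. Hence $a$ is either zero or
injective. If $f,g\in X_\pi$, then $ab\neq0$, so (\ref{sum}) gives
$\pi(R(2,f+g))\neq0$, and thus $f+g\in X_\pi$. We saw in Sect.~\ref{Basics} that
$X_\pi$ is stable under scalar multiplication, and it contains $0$ by
(\ref{zero}). \qed

\subsection*{Proof of Proposition \ref{Weyl}}

We drop the index $\pi$. Fix $f,g\in Y$ and put $s:=\sigma(f,g)$,
$a:=(i-\phi(f))^{-1}$ and $b:=(i\mu-\phi(g))^{-1}$. Relation (\ref{ccr}) reads
$ba=a(b-is\,b^2a)$. So $b$ preserves $\Dom\phi(f)$, which is the range of $a$.
Multiplying on the left by $i-\phi(f)$ gives
\begin{equation}
\label{comm}
[\phi(f),b]=is\,b^2\qquad\text{on }\Dom\phi(f).
\end{equation}

(i) Take $\mu=-n$ and put $u_n:=-in\,b=(\un-i\phi(g)/n)^{-1}$. Then (\ref{comm})
becomes $[\phi(f),u_n]=-(s/n)\,u_n^2$, and the Leibniz rule gives
\[
\phi(f)\,u_n^n\Psi=u_n^n\,\phi(f)\Psi-s\,u_n^{n+1}\Psi,
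\qquad\Psi\in\Dom\phi(f).
\]
By the spectral theorem, $u_n^n$ and $u_n^{n+1}$ converge strongly to $W(g)$.
Since $\phi(f)$ is closed, it follows that $W(g)^*\phi(f)W(g)$ extends
$\phi(f)-s\un$. Both operators are selfadjoint, so they are equal.

(ii) Take $\mu=1$ and let $\Psi=ab\,\Phi$, with $\Phi$ arbitrary. Such vectors
are dense. They lie in the domains of $\phi(f)$, $\phi(g)$ and $\phi(f+g)$, and
\begin{align*}
(i-\phi(f))\Psi&=b\,\Phi,\\
(i-\phi(g))\Psi&=(a+is\,a^2b)\,\Phi,\\
(2i-\phi(f+g))\Psi&=(a+b+is\,a^2b)\,\Phi .
\end{align*}
Here the second line is (\ref{comm}) with $f$ and $g$ interchanged, applied to
$b\,\Phi$, and the third is (\ref{sum}). Hence
\begin{equation}
\label{add}
\phi(f+g)\Psi=\phi(f)\Psi+\phi(g)\Psi .
\end{equation}
Exponentiating (i) gives $W(k)W(l)=e^{-i\sigma(k,l)}W(l)W(k)$ for all $k,l\in Y$.
In particular, $W(tf)W(tg)$ commutes with $W(t'(f+g))$, and
$W(tg)W(t'f)=e^{istt'}W(t'f)W(tg)$. Therefore
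\[
U(t):=e^{ist^2/2}\,W(-t(f+g))\,W(tf)\,W(tg)
\]
is a one-parameter unitary group. By (\ref{add}), the derivative of $U(t)\Psi$
vanishes at $t=0$, and by the group law it vanishes for all $t$. So $U(1)=\un$ on
a dense set, which proves (\ref{weyl}). \qed

\subsection*{Proof of Proposition \ref{Absorb}}

Let $W$ be a Weyl system over $Y$ on $\cH$, with fields $\phi$. It is strongly
continuous on $Y$: for a basis $(e_j)$, the operator $W(\sum_jt_je_j)$ equals
$\prod_jW(t_je_j)$ up to a continuous phase. On
$L^2(Y,\cH)=L^2(Y)\otimes\cH$ define
\[
(\widetilde W(f)\xi)(y):=W(f)\,\xi(y+f),
\]
and let $\widetilde\phi(f)$ be the generator of the unitary group
$t\mapsto\widetilde W(tf)$. We compute $\|p[\widetilde\phi]\|$ in two ways.

The Fourier transform in $y$ turns $\widetilde W(tf)$ into multiplication by the
function $h\mapsto e^{it(\phi(f)+h(f))}$ on $Y^*$. For selfadjoint $T$ one has
$(i-T)^{-1}=-i\int_0^\infty e^{-t}e^{-itT}\,dt$. So the Fourier transform turns
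$p[\widetilde\phi]$ into multiplication by $h\mapsto p[\phi+h]$. This function is
bounded and norm continuous, hence
\[
\|p[\widetilde\phi]\|=\sup_{h\in Y^*}\|p[\phi+h]\| .
\]
On the other hand, consider the unitary $(V\xi)(y):=W(y)\xi(y)$. By (\ref{weyl}),
\[
(V\widetilde W(f)V^*\xi)(y)=W(y)W(f)W(y+f)^*\,\xi(y+f)
=e^{-i\sigma(y,f)/2}\,\xi(y+f).
\]
Thus $V\widetilde W(f)V^*=L(f)\otimes\un$, where the operators $L(f)$ on $L^2(Y)$
depend only on $Y$ and $\sigma$. If $\phi_L(f)$ is the generator of
$t\mapsto L(tf)$, then $\|p[\widetilde\phi]\|=\|p[\phi_L]\|$, and this number
does not depend on $W$. \qed

\subsection*{Proof of Theorem \ref{Main}}

Let $F\subset X$ be finite, and let $A$ be the value of a polynomial $p$ at
$x_f=R(1,f)$, $f\in F$. Such elements are dense, so it suffices to show that
$\|\pi(A)\|\le\|\rho(A)\|$ for every irreducible representation $\pi$.

Put $Y:=\Span(F\cap X_\pi)$, and let $p_0$ be obtained from $p$ by setting
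$x_f=0$ for $f\in F\setminus X_\pi$. By Lemma~\ref{Irr},
\[
Y\subset X_\pi\qquad\text{and}\qquad\pi(A)=p_0[\phi_\pi].
\]
By Lemma~\ref{Symp}(i), every linear functional $h$ on $\Span F$, or on $Y$, has
the form $\sigma(k,\cdot\,)$ with $k\in X$. Proposition~\ref{Weyl}(i) shows that
conjugation by $W_\rho(k)$ shifts $\phi_\rho$ by $h$. Hence, for all such $h$,
\begin{equation}
\label{shift}
\|p[\phi_\rho+h]\|=\|\rho(A)\|
\qquad\text{and}\qquad
\|p_0[\phi_\rho+h]\|=\|p_0[\phi_\rho]\|,
\end{equation}
respectively.

By Lemma~\ref{Symp}(ii) there is a functional $h_0$ on $\Span F$ which vanishes
on $Y$ but at no point of $F\setminus X_\pi$. Consider the contractions
$(i-\phi_\rho(f)-nh_0(f))^{-1}$ as $n\to\infty$. For $f\in F\cap X_\pi$ they do
not depend on $n$. For $f\in F\setminus X_\pi$ they tend strongly to $0$, by the
spectral theorem. So $p[\phi_\rho+nh_0]\to p_0[\phi_\rho]$ strongly, and
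(\ref{shift}) gives $\|p_0[\phi_\rho]\|\le\|\rho(A)\|$.

Finally, $W_\pi$ and $W_\rho$ are Weyl systems over $Y$ by
Proposition~\ref{Weyl}(ii). Proposition~\ref{Absorb} and (\ref{shift}) now yield
\[
\|\pi(A)\|\le\sup_{h\in Y^*}\|p_0[\phi_\pi+h]\|
=\sup_{h\in Y^*}\|p_0[\phi_\rho+h]\|
=\|p_0[\phi_\rho]\|\le\|\rho(A)\| . \tag*{\qedsymbol}
\]

\subsection*{Proof of Corollary \ref{Unique}}

(i) We use extension by zero, as in \cite[Sect.~3]{Bu}; compare the projection
morphisms of \cite{GI}. Send $R(\lambda,f)\in\rsl$ to
$R(\lambda,f)\in\cR(S,\sigma)$ if $f\in S$, and to $0$ otherwise. This respects
(\ref{zero})--(\ref{res}), and it respects (\ref{ccr}) and (\ref{sum}) when
$f,g\in S$. If $f$ or $g$ lies outside $S$, then both sides of (\ref{ccr}) and
the left side of (\ref{sum}) become zero. So does the right side of (\ref{sum}):
either $f+g\notin S$, or else both $f$ and $g$ lie outside $S$ and the bracket
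vanishes. We obtain a *-homomorphism $\rsl\to\cR(S,\sigma)$ which is a left
inverse of the canonical one. The latter is therefore isometric.

(ii) By Lemma~\ref{Symp}(iii), the subspaces $S$ form a directed family with
union $X$. So the claim follows from (i).

(iii) Subrepresentations and direct sums of regular representations are regular.
Hence regular states exist, and Theorem~\ref{Main} applies to the direct sum.
\qed

\section{Appendix: Linear algebra}

\begin{lem}
\label{Symp}
Let $E\subset X$ be a finite dimensional subspace.
\begin{itemize}
\item[(i)] Each $h\in E^*$ is the restriction of $\sigma(k,\cdot\,)$ for some
$k\in X$.
\item[(ii)] If $Y\subset E$ is a subspace and $f_1,\dots,f_m\in E\setminus Y$,
then some $h\in E^*$ vanishes on $Y$ and at none of the $f_j$.
\item[(iii)] $E$ is contained in a finite dimensional nondegenerate subspace of
$X$.
\end{itemize}
\end{lem}

\begin{proof}
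(i) These restrictions form a subspace of $E^*$. By nondegeneracy its annihilator
in $E$ is zero, so it is all of $E^*$.

(ii) Each condition $h(f_j)=0$ defines a proper subspace of the annihilator of
$Y$. A real vector space is not a finite union of proper subspaces.

(iii) Let $N:=\{f\in E\mid\sigma(f,E)=0\}$ be the radical of $E$. If
$0\neq f\in N$, choose $g\in X$ with $\sigma(f,g)\neq0$. Pairing with $f$ shows
that the radical of $E+\R g$ lies in $E$, and hence in $N$. It does not contain
$f$. After finitely many such steps the radical is zero.
\end{proof}

\end{document}
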